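\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\spect}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof for Gabor phase retrieval]{Gabor phase retrieval via semidefinite programming: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

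\begin{document}

\begin{abstract}
We consider the semidefinite scheme of Jaming and Rathmair, which recovers a function $f\in L^2(\R)$, up to a global phase, from finitely many noisy samples of the modulus of its Gabor transform. We give a short proof of their recovery guarantees, under the same hypotheses and with constants that are no larger.

The central step is to carry the smallness of an entire function from finitely many real points to a complex point. We do this by applying the Poisson summation formula once and taking the geometric mean of two bounds for a Fourier transform. No sampling theorem, Hermite expansion or three lines theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

In a phase retrieval problem one observes the modulus of a linear transform of a signal and asks for the signal itself, up to a constant of modulus one. The problem is not convex. A successful remedy is to treat the products of pairs of unknowns as the entries of a positive semidefinite matrix, as in PhaseLift \cite{CSV} and PhaseCut \cite{WAM}. Guarantees for such methods usually rely on random measurements.

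\subsection{Aim of this paper \& related results}
Our measurements are deterministic. Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$ and $\pi(x,\omega)h(t)=e^{2\pi i\omega t}h(t-x)$. The Gabor transform and the spectrogram of $f\in L^2(\R)$ are
\[
\G f(p)=\langle f,\pi(p)\varphi\rangle,\qquad \spect f(p)=|\G f(p)|^2,\qquad p\in\R^2 .
\]
Grohs and Rathmair showed that the stability of recovering $f$ from $\spect f$ is governed by the connectivity of the spectrogram \cite{GR1}. They later treated sampled data by viewing phase retrieval as a holomorphic extension problem \cite{GR2}. For recent work on stability and on uniqueness from discrete sets, see \cite{BDPTR} and \cite{DGLT}. A reconstruction method for Gaussian shift-invariant spaces is due to Grohs and Liehr \cite{GL}.

For general $f\in L^2(\R)$, Jaming and Rathmair \cite{JR} proposed an algorithm consisting of two semidefinite programs and proved that it is accurate when a graph attached to $\spect f$ has a spectral gap. We know of no other proof of this result. Our aim is to give a simpler one.

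\subsection{Contribution}
We prove the main theorem of \cite{JR} (Theorem 2.8 there) for the same algorithm and the same range of parameters. We also prove its two companions (Theorems 2.11 and 2.12 there), which pass from Gabor coefficients to the signal. No result of \cite{JR} is used. Apart from elementary Fourier analysis, the main theorem needs one quoted fact, Janssen's formula \eqref{eq:janssen} for the Gabor frame operator.

\subsection{Main ideas}
The algorithm fits an entire function on $\C^2$ to the samples, reads off products $\G f(\lambda')\overline{\G f(\lambda)}$ from its complex values, and completes these to a positive matrix. We keep this outline and shorten the analysis of each part.

\subsubsection*{One class of functions}
A Neumann series shows that $f$ has a Gabor expansion with bounded coefficients. The spectrogram is therefore itself an Ansatz function of the algorithm, for an infinite matrix with bounded entries. Feasibility, holomorphic extension and growth then follow from one identity between Gaussians. In \cite{JR} the spectrogram and the Ansatz functions are estimated separately, and feasibility rests on an explicit formula for the dual window.

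\subsubsection*{Extrapolation}
This is the main simplification. Let $H$ be the fitting error times a Gaussian. The route in \cite{JR} is to bound $\widehat H$ by a Hermite expansion and lattice sums, to bound $H$ on $\R^2$ by an approximate oversampling theorem, and to reach $\C^2$ by the three lines theorem. We work with $\widehat H$ throughout. A contour shift shows that $\widehat H$ has Gaussian decay, and Poisson summation shows that $\widehat H$ is uniformly small. The geometric mean of these two bounds has both properties, so it can be inserted in the Fourier inversion formula at a complex point.

The Gaussian cut-off is the one chosen in \cite{JR}. Contour shifts and Poisson summation are the classical tools for the error of the trapezoidal rule \cite{TW}, and interpolating between a smallness bound and an a priori bound is standard for ill-posed problems. A different approach to extrapolating entire functions, by weighted polynomials, is given in \cite{BDM}.

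\subsubsection*{Matrix completion}
Like \cite{JR}, we follow Demanet and Jugnon \cite{DJ} in testing the unknown matrix against a graph Laplacian. We read off the top eigenvector directly from positivity, so no eigenvector perturbation lemma is needed.

\subsection{Outline}
Section \ref{sec:results} states the algorithm and the results, and Section \ref{sec:prelim} contains three elementary lemmas. Section \ref{sec:incomplete} treats the passage from coefficients to the signal and is not needed for the main theorem. Section \ref{sec:phase} contains the extrapolation estimate. The main theorem is proved in Section \ref{sec:proof}.

\section{Algorithm and Results}\label{sec:results}

\subsection{The reconstruction scheme}
The definitions in this section are those of \cite{JR}. We put $\fa=1/\sqrt2$ and $\J(u_1,u_2)=(u_2,-u_1)$. For $z,w\in\C^2$ we write $z\cdot w=z_1w_1+z_2w_2$ and $z^2=z\cdot z$.

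\begin{definition}[Ansatz function]
For $\lambda,\mu\in\R^2$ and $z\in\C^2$ let
\[
\Phi_{\lambda,\mu}(z)=e^{-\frac\pi4|\lambda-\mu|^2+\pi i(\lambda_1\lambda_2-\mu_1\mu_2)}\,
e^{\pi i z\cdot\J(\lambda-\mu)}\,e^{-\pi\left(z-\frac{\lambda+\mu}2\right)^2}.
\]
For a matrix $A$ indexed by a subset of $\fa\Z^2$, let $F_A=\sum_{\lambda,\mu}A_{\lambda,\mu}\Phi_{\lambda,\mu}$.
\end{definition}

\begin{definition}[Evaluation operator]
For $G$ entire on $\C^2$ and $p,u\in\R^2$ let
\[
\E[G](p,u)=G\left(p+\tfrac12u-\tfrac i2\J u\right)e^{-\frac\pi2|u|^2-\pi i(2p_1+u_1)u_2}.
\]
\end{definition}

Given $T,S,R,s>0$, set
\begin{align*}
\Lambda&=([-T,T]\times[-S,S])\cap\fa\Z^2,\\
\Omega&=([-T-R,T+R]\times[-S-R,S+R])\cap s\Z^2,\\
\Gamma&=([-T-2R,T+2R]\times[-S-2R,S+2R])\cap\fa\Z^2 .
\end{align*}
Let $\psi$ be the canonical dual window of $(\pi(\lambda)\varphi)_{\lambda\in\fa\Z^2}$ (see Section \ref{sec:frames}), and put $\mathcal R_\Lambda(c)=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)\psi$ for $c\in\C^\Lambda$.

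\medskip
\noindent\textbf{Algorithm 1.} The input is $\sigma\in\R^\Omega$, and $r,\eps,\eps'>0$ are parameters.
\begin{description}
\item[Step 1] Among all $A\in\C^{\Gamma\times\Gamma}$ with $A\succeq0$ and $|F_A(\omega)-\sigma_\omega|\le\eps$ for $\omega\in\Omega$, choose a minimizer $A_*$ of $\max_{\lambda}A_{\lambda,\lambda}$.
\item[Step 2] For $\lambda,\lambda'\in\Lambda$ with $|\lambda-\lambda'|\le r$, put $V_{\lambda',\lambda}=\E[F_{A_*}](\lambda,\lambda'-\lambda)$. Find $Y\in\C^{\Lambda\times\Lambda}$ with $Y\succeq0$ and $|Y_{\lambda',\lambda}-V_{\lambda',\lambda}|\le\eps'$ for all these pairs.
\item[Step 3] Take a unit eigenvector $v$ for the largest eigenvalue of $Y$, and return $f_*=\mathcal R_\Lambda(\sqrt{\tr Y}\,v)$.
\end{description}

\subsection{Reconstruction of Gabor coefficients}
The vector to be recovered is $g=(\G f(\lambda))_{\lambda\in\Lambda}$. Its Euclidean norm is $|g|=\|\G f\|_{\ell^2(\Lambda)}$.

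\begin{definition}[Signal associated graph and spectral gap]
For $\lambda,\mu\in\Lambda$ write $\lambda\sim\mu$ if $0<|\lambda-\mu|<r$. The Laplacian $\mathcal L\in\R^{\Lambda\times\Lambda}$ is given by
\[
\mathcal L_{\lambda,\lambda}=\sum_{\mu\sim\lambda}|g_\mu|^2,\qquad
\mathcal L_{\lambda,\mu}=-|g_\lambda||g_\mu|\quad\text{if }\lambda\sim\mu,
\]
with all other entries zero. The spectral gap $\gamma$ is its second smallest eigenvalue, counted with multiplicity. (In \cite{JR} it is denoted by $\lambda_2(f,\Lambda,r)$.)
\end{definition}

\begin{definition}
The parameters $T,S,R,r,s,\eps,\eps'>0$ are well calibrated if
\begin{align}
\eps&\le\left[\frac{e^{-\frac{17\pi}{32}r^2}}{1.33\cdot10^5}\,
\min\left\{\frac{|g|^2}{|\Lambda|^2},\frac{\gamma}{192r^2}\right\}\right]^2,\label{eq:eps}\\
\eps'&=3.1\cdot10^4\,\sqrt\eps\,e^{\frac{17\pi}{32}r^2},\label{eq:epsprime}\\
s&\le0.3\left(\ln\tfrac2{3\eps}\right)^{-1/2},\label{eq:s}\\
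R&\ge\max\left\{2.1+0.9\sqrt{\ln\tfrac1\eps},\ \tfrac12\left(r+s^{-1}\right)\right\}.\label{eq:R}
\end{align}
\end{definition}

The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $f\in L^2(\R)$ with $\|\spect f\|_{L^\infty}\le1$, let the parameters be well calibrated, and let $\|\sigma-\spect f\|_{\ell^\infty(\Omega)}\le\eps/2$. Then both convex problems in Algorithm 1 are feasible. For all admissible choices of $A_*$ and $Y$, the largest eigenvalue of $Y$ is simple and
\begin{equation}\label{eq:main}
\min_{\theta\in\R}\left|\sqrt{\tr Y}\,v-e^{i\theta}g\right|
\le\Delta:=177\,e^{0.84r^2}\left(1+16r\sqrt{\frac{|g|^2}{\gamma}}\right)\sqrt[4]{\eps}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.8]{JR}, with $16$ in place of $20$.

\begin{remark}[On the tolerance]
The matrix $Y$ is within $\eps'$ of the estimates $V_{\lambda',\lambda}$, which are within $\eps'$ of the true products. The completion step therefore has tolerance $2\eps'$, whereas \cite[Section 7]{JR} applies it with $\eps'$. Our proof accounts for this factor.
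\end{remark}

\subsection{Reconstruction from incomplete Gabor coefficients}
For $S\ge0$ put
\[
\kappa_S(f)=\sup_{x\in\R}\Big(\int_{|\omega|>S}|\G f(x,\omega)|^2\,d\omega\Big)^{1/2}.
\]

\begin{theorem}\label{thm:main2}
Let $T,S\in\fa\N$ and $0<\tau<T$. For all $f\in L^2(\R)$ and $c\in\C^\Lambda$,
\[
\|f-\mathcal R_\Lambda(c)\|_{L^2(-\tau,\tau)}
\le|g-c|+2.5\sqrt{T+1}\,\kappa_S(f)+2e^{-\frac\pi{\sqrt2}(T-\tau)}\kappa_0(f).
\]
\end{theorem}

By Plancherel's theorem, $\kappa_0(f)\le2^{1/8}\eta(f)$, where $\eta(f)=\sup_x\|f\,\varphi(\cdot-x)^{1/2}\|_{L^2}$. So the theorem contains \cite[Theorem 2.11]{JR}, in which the three terms are $|g-c|$, $\sqrt{T+1}\,\kappa_S(f)$ and $\sqrt{\tau+1}\,e^{-\pi(T-\tau)/\sqrt2}\eta(f)$, each multiplied by $6.82$.

\subsection{Reconstruction from spectrogram samples}

\begin{theorem}\label{thm:main3}
Let $T,S\in\fa\N$ and $0<\tau<T$. Under the hypotheses of Theorem \ref{thm:main},
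\[
\min_{\theta\in\R}\|f_*-e^{i\theta}f\|_{L^2(-\tau,\tau)}
\le\Delta+5\sqrt{T+1}\,\kappa_S(f)+3\sqrt S\,e^{-\frac\pi{\sqrt2}(T-\tau)}.
\]
\end{theorem}

The right-hand side is at most $18\,[\Delta+(2T+2)\kappa_S(f)+2\sqrt S(\tau+1)e^{-\frac\pi2(T-\tau)}]$, so this contains \cite[Theorem 2.12]{JR}.

\begin{proof}
Apply Theorem \ref{thm:main2} to $c=e^{-i\theta}\sqrt{\tr Y}\,v$, with $\theta$ optimal in \eqref{eq:main}. Since $|\G f|\le1$, we have $\kappa_0(f)\le\sqrt{2S}+\kappa_S(f)$, and the claim follows.
\end{proof}

\section{Terminology and Prerequisites}\label{sec:prelim}

\subsection{General notation}
We use $\widehat H(\xi)=\int H(x)e^{-2\pi i\xi\cdot x}\,dx$, $\|A\|_{\max}=\sup|A_{\lambda,\mu}|$ and $(a\otimes\bar a)_{\lambda,\mu}=a_\lambda\overline{a_\mu}$. Finite matrices indexed by lattice points are extended by zero when necessary.

\begin{lemma}\label{lem:gauss}
For $h,\rho>0$ and $p\in\R^d$,
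\[
\sum_{\omega\in h\Z^d}e^{-\pi|\omega-p|^2/\rho^2}\le(1+\rho/h)^d .
\]
\end{lemma}

\begin{proof}
The sum factors, so let $d=1$. For $0<t<1$, the set where the Gaussian exceeds $t$ is an interval, say of length $\ell(t)$. It contains at most $1+\ell(t)/h$ lattice points. Integrate over $t$ and use $\int_0^1\ell(t)\,dt=\rho$.
\end{proof}

\subsection{Gaussian Gabor frames}\label{sec:frames}
A Gaussian integral gives
\begin{equation}\label{eq:K}
K_\lambda(p):=\G[\pi(\lambda)\varphi](p)=e^{-\frac\pi2|p-\lambda|^2-\pi i(p_1+\lambda_1)(p_2-\lambda_2)}.
\end{equation}
The frame operator $Wh=\sum_{\lambda\in\fa\Z^2}\G h(\lambda)\pi(\lambda)\varphi$ is bounded on $L^2(\R)$, and the series converges unconditionally. Janssen's representation (\cite{Ja1}, \cite[Section 7.2]{Gr}) states that
\begin{equation}\label{eq:janssen}
W=\fa^{-2}\sum_{\nu\in\fa^{-1}\Z^2}\langle\varphi,\pi(\nu)\varphi\rangle\,\pi(\nu)
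=2\sum_{n\in\Z^2}e^{-\pi|n|^2}\pi(\sqrt2\,n),
\end{equation}
where the second equality is \eqref{eq:K}. Inverting this formula by a Neumann series is a known device, called the Janssen test; see \cite[Lemma 2.6]{FSZ}.

\begin{lemma}\label{lem:frame}
The operator $W$ is invertible on $L^2(\R)$, with $\|W^{-1}\|\le\frac23$. Every $f\in L^2(\R)$ has an expansion $f=\sum_{\lambda\in\fa\Z^2}a_\lambda\pi(\lambda)\varphi$ with $|a_\lambda|\le\frac23\|\G f\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Each $\pi(\nu)$ preserves both $\|h\|_{L^2}$ and $\|\G h\|_{L^\infty}$, and the first norm dominates the second. Since $\sum_{n\ne0}e^{-\pi|n|^2}<1.1^2-1<\frac14$, the operator $I-\frac12W$ has norm at most $\frac14$ with respect to either. The Neumann series gives $\|W^{-1}\|\le\frac12\cdot\frac43$ with respect to either. Take $a_\lambda=\G[W^{-1}f](\lambda)$.
\end{proof}

The canonical dual window is $\psi=W^{-1}\varphi$.

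\subsection{Rank one matrix completion}
The first half of the next proof is the argument of \cite{DJ}.

\begin{lemma}\label{lem:completion}
Suppose that $\gamma>0$ and that each point of $\Lambda$ has at most $D$ neighbours. Let $Y\succeq0$ satisfy $|Y_{\lambda,\mu}-g_\lambda\overline{g_\mu}|\le\delta$ whenever $\lambda=\mu$ or $\lambda\sim\mu$, and put $\beta=2D\delta|g|^2/\gamma$. Then the largest eigenvalue of $Y$ is at least $\tr Y-\beta$, and each corresponding unit eigenvector $v$ satisfies
\[
\min_{\theta\in\R}\left|\sqrt{\tr Y}\,v-e^{i\theta}g\right|\le\frac{|\Lambda|\delta}{|g|}+2\sqrt\beta .
\]
\end{lemma}

\begin{proof}
Let $L$ be the Hermitian matrix with quadratic form
\[
w^*Lw=\sum_{\text{edges }\{\lambda,\mu\}}|g_\mu w_\lambda-g_\lambda w_\mu|^2 .
\]
It arises from $\mathcal L$ by conjugation with the diagonal matrix of phases of $g$. Since $L\succeq0$ and $Lg=0$, we have $L\succeq\gamma P$, where $P$ is the orthogonal projection onto $g^\perp$. The entries of $L$ are supported on the diagonal and the edges, and their moduli add up to $\sum_{\text{edges}}(|g_\lambda|+|g_\mu|)^2\le2D|g|^2$. Hence
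\[
\tr(PY)\le\gamma^{-1}\tr(LY)=\gamma^{-1}\tr\big(L(Y-gg^*)\big)\le\beta .
\]

Put $t=\tr Y$ and $g_0=g/|g|$, and let $t_1$ be the largest eigenvalue of $Y$. Then $t_1\ge g_0^*Yg_0\ge t-\beta$. Moreover $Y\succeq t_1vv^*$ gives $t_1|Pv|^2\le\beta$, so that
\[
t|Pv|^2\le t_1|Pv|^2+(t-t_1)\le2\beta .
\]
Choose the phase of $v$ so that $c=\langle v,g_0\rangle\ge0$. Then $|v-g_0|^2=2(1-c)\le2(1-c^2)=2|Pv|^2$, and therefore
\[
|\sqrt t\,v-g|\le\sqrt t\,|v-g_0|+\big|\sqrt t-|g|\big|\le2\sqrt\beta+\frac{\big|t-|g|^2\big|}{|g|}.
\]
The diagonal entries give $\big|t-|g|^2\big|\le|\Lambda|\delta$.
\end{proof}

\section{The error caused by incomplete and noisy Gabor coefficients}\label{sec:incomplete}

This section serves only to prove Theorem \ref{thm:main2}. The splitting of the lattice is that of \cite[Section 5]{JR}.

\subsection{Decay of the dual window}
Janssen \cite{Ja2} computed $\psi$ explicitly. We need only the following bound.

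\begin{lemma}\label{lem:psi}
We have $|\psi(t)|\le2e^{-\pi|t|/\sqrt2}$.
\end{lemma}

\begin{proof}
Let $q=e^{-\pi}$ and $\vartheta(z)=\sum_{j\in\Z}q^{j^2}z^j$. On $|z|=1$ we have $\vartheta\ge0.9$, and we write $1/\vartheta(z)=\sum_jc_jz^j$, with $c_{-j}=c_j$. In the variable $w=qz$, Jacobi's triple product identity \cite[Theorem 352]{HW} reads
\[
\vartheta(z)=(1+w)\prod_{n\ge1}(1-q^{2n})(1+q^{2n}w)(1+q^{2n}/w).
\]
Expand the reciprocal of each factor as a geometric series. The coefficients of $(1+w)^{-1}$ have modulus one, so $|c_j|q^{-j}\le\prod_n(1-q^{2n})^{-3}<1.01$. Thus $|c_j|\le1.01e^{-\pi|j|}$.

By \eqref{eq:janssen}, $W=2\vartheta(U_1)\vartheta(U_2)$ for the commuting unitaries $U_1=\pi(\sqrt2,0)$ and $U_2=\pi(0,\sqrt2)$. Here $\vartheta(U_2)$ is multiplication by a function that is at least $0.9$. Hence $|\psi(t)|\le\frac1{1.8}\sum_j|c_j|\varphi(t-\sqrt2j)$. This bound is even in $t$. For $t\ge0$, use $|c_j|\le1.01e^{-\pi j}$ and complete the square:
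\[
|\psi(t)|\le\frac{1.01\cdot2^{1/4}e^{\pi/8}}{1.8}\,e^{-\pi t/\sqrt2}\sum_{j\in\Z}e^{-2\pi(t/\sqrt2-j-1/4)^2}.
\]
The fraction is less than $1$, and the sum is less than $2$ by Lemma \ref{lem:gauss}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
By \eqref{eq:janssen}, $W$ commutes with $\pi(\lambda)$ for $\lambda\in\fa\Z^2$. So $f=\sum_{\lambda\in\fa\Z^2}\G f(\lambda)\pi(\lambda)\psi$. The synthesis operator $\mathcal R:b\mapsto\sum b_\lambda\pi(\lambda)\psi$ on $\ell^2(\fa\Z^2)$ satisfies $\mathcal R\mathcal R^*=W^{-1}$, so its norm is at most $1$.

The function $p\mapsto e^{\pi|p-\lambda|^2}|\G f(p)|^2$ is subharmonic, because it is the squared modulus of an antiholomorphic function of $p_1+ip_2$ (see \cite[Section 3.4]{Gr}). Integrate its sub-mean value inequality against $e^{-\pi|p-\lambda|^2}$ over $|p-\lambda|<\fa/2$. Since $(1-e^{-\pi/8})^{-1}<3.1$, this gives
\[
|\G f(\lambda)|^2\le3.1\int_{|p-\lambda|<\fa/2}|\G f(p)|^2\,dp .
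\]
These discs are disjoint. Hence, for each $k\in\Z$,
\begin{equation}\label{eq:columns}
\sum_{|\fa l|>S}|\G f(\fa k,\fa l)|^2\le3.1\fa\,\kappa_S(f)^2,\qquad
\sum_{l\in\Z}|\G f(\fa k,\fa l)|^2\le3.1\fa\,\kappa_0(f)^2 .
\end{equation}

We split the expansion of $f-\mathcal R_\Lambda(c)$ into three parts. The points of $\Lambda$ contribute at most $|g-c|$ to the norm. The remaining points of the $2T/\fa+1$ columns with $|\fa k|\le T$ contribute at most $\sqrt{3.1(2T+\fa)}\,\kappa_S(f)\le2.5\sqrt{T+1}\,\kappa_S(f)$.

A column with $|\fa k|>T$ sums to $m_k(t)\psi(t-\fa k)$, where $m_k(t)=\sum_l\G f(\fa k,\fa l)e^{2\pi i\fa lt}$. The function $m_k$ has period $\sqrt2$. By \eqref{eq:columns} and Parseval's identity, the integral of $|m_k|^2$ over a period is at most $3.1\kappa_0(f)^2$. Cover $(-\tau,\tau)$ by periods at distances $d_k+\sqrt2n$, $n\ge0$, from $\fa k$, where $d_k=|\fa k|-\tau$. Lemma \ref{lem:psi} gives
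\[
\|m_k\,\psi(\cdot-\fa k)\|_{L^2(-\tau,\tau)}
\le\Big(\frac{12.4}{1-e^{-2\pi}}\Big)^{1/2}\kappa_0(f)e^{-\pi d_k/\sqrt2}
\le3.6\,\kappa_0(f)e^{-\pi d_k/\sqrt2}.
\]
The numbers $d_k$ take each value $T-\tau+\fa j$, $j\ge1$, twice. Summing, and using $7.2/(e^{\pi/2}-1)<2$, we obtain the last term of the theorem. \qed

\section{Recovering relative phases}\label{sec:phase}

\subsection{Ansatz functions with infinite matrices}

\begin{lemma}\label{lem:ansatz}
For $\lambda,\mu,p,u\in\R^2$,
\begin{equation}\label{eq:identity}
\E[\Phi_{\lambda,\mu}](p,u)=K_\lambda(p+u)\overline{K_\mu(p)} .
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] If $B$ is a matrix on $\fa\Z^2$ with $\|B\|_{\max}\le1$, then $F_B$ is entire and $|F_B(z)|\le81e^{2\pi|\Im z|^2}$.
\item[(ii)] If $f=\sum a_\lambda\pi(\lambda)\varphi$ is the expansion of Lemma \ref{lem:frame}, then
\[
\E[F_{a\otimes\bar a}](p,u)=\G f(p+u)\overline{\G f(p)} .
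\]
In particular, $F_{a\otimes\bar a}=\spect f$ on $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=p+u$, $m=\frac{p+q}2$, $c=\frac{\lambda+\mu}2$ and $d=\lambda-\mu$. The left side of \eqref{eq:identity} is $e^{\pi(X+iX')}$, where
\begin{align*}
X&=-|m-c|^2-\tfrac14|u-d|^2=-\tfrac12|q-\lambda|^2-\tfrac12|p-\mu|^2,\\
X'&=\lambda_1\lambda_2-\mu_1\mu_2+m\cdot\J d+(m-c)\cdot\J u-2m_1u_2\\
&=(p_1+\mu_1)(p_2-\mu_2)-(q_1+\lambda_1)(q_2-\lambda_2).
\end{align*}
By \eqref{eq:K}, this is the right side.

Every $z\in\C^2$ equals $p+\frac12u-\frac i2\J u$ for unique $p,u\in\R^2$, and $|u|=2|\Im z|$. So \eqref{eq:identity} gives
\begin{equation}\label{eq:modulus}
|\Phi_{\lambda,\mu}(z)|=e^{2\pi|\Im z|^2}\,e^{-\frac\pi2|p+u-\lambda|^2}\,e^{-\frac\pi2|p-\mu|^2}.
\end{equation}
Thus the series $F_B$ converges absolutely and locally uniformly. By Lemma \ref{lem:gauss}, the sums over $\lambda$ and over $\mu$ are each at most $9$, which proves (i). For (ii), multiply \eqref{eq:identity} by $a_\lambda\overline{a_\mu}$, sum, and use $\G f=\sum a_\lambda K_\lambda$.
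\end{proof}

\subsection{From samples to complex points}

\begin{proposition}\label{prop:extrapolation}
Let $G$ be entire on $\C^2$ with $|G(z)|\le e^{2\pi|\Im z|^2}$. Let $m\in\R^2$, $0<s\le1$ and $\delta\ge e^{-0.09/s^2}$. Suppose that $|G(\omega)|\le\delta$ for all $\omega\in s\Z^2$ with $|\omega-m|\le\frac1{2s}$. Then
\[
e^{-2\pi|y|^2}|G(m+iy)|\le170\sqrt\delta\,e^{\frac{17\pi}8|y|^2},\qquad y\in\R^2 .
\]
\end{proposition}

\begin{proof}
Let $H(z)=G(z)e^{-\frac\pi8(z-m)^2}$, so that $|H(x+iy)|\le e^{-\frac\pi8|x-m|^2+\frac{17\pi}8|y|^2}$. In the integral defining $\widehat H(\xi)$, shift $\R^2$ to $\R^2+iy$, one variable at a time. This gives $|\widehat H(\xi)|\le8e^{\frac{17\pi}8|y|^2+2\pi\xi\cdot y}$. With $y=-\frac8{17}\xi$ we obtain
\begin{equation}\label{eq:decay}
|\widehat H(\xi)|\le8e^{-\frac{8\pi}{17}|\xi|^2},\qquad\xi\in\R^2 .
\end{equation}

Next we show that $\widehat H$ is uniformly small. If $|w|\ge\frac1{2s}$, then $e^{-0.36|w|^2}\le\delta$. Both $\frac\pi8-\frac\pi{100}$ and $\frac{8\pi}{17}-\frac\pi4$ exceed $0.36$, so
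\begin{align*}
|H(\omega)|&\le\delta e^{-\frac\pi{100}|\omega-m|^2}&&\text{for all }\omega\in s\Z^2,\\
|\widehat H(\xi)|&\le8\delta e^{-\frac\pi4|\xi|^2}&&\text{for }|\xi|\ge\tfrac1{2s}.
\end{align*}
In the first line we used the hypothesis on the samples when $|\omega-m|\le\frac1{2s}$. Now let $|\xi|\le\frac1{2s}$. Since $H$ and $\widehat H$ have Gaussian decay, the Poisson summation formula gives
\[
\widehat H(\xi)=s^2\sum_{\omega\in s\Z^2}H(\omega)e^{-2\pi i\xi\cdot\omega}-\sum_{k\in\Z^2\setminus\{0\}}\widehat H(\xi+k/s).
\]
In the last sum $|\xi+k/s|\ge\frac1{2s}$. By Lemma \ref{lem:gauss}, $|\widehat H(\xi)|\le\delta(s+10)^2+8\delta(1+2s)^2\le193\delta$. Hence
\begin{equation}\label{eq:small}
|\widehat H(\xi)|\le200\delta,\qquad\xi\in\R^2 .
\end{equation}

The geometric mean of \eqref{eq:decay} and \eqref{eq:small} is $|\widehat H(\xi)|\le40\sqrt\delta\,e^{-\frac{4\pi}{17}|\xi|^2}$. The inversion formula $H(z)=\int\widehat H(\xi)e^{2\pi i\xi\cdot z}\,d\xi$ holds on all of $\C^2$, since both sides are entire and agree on $\R^2$. Therefore
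\[
|G(m+iy)|\,e^{\frac\pi8|y|^2}=|H(m+iy)|
\le40\sqrt\delta\int_{\R^2}e^{-\frac{4\pi}{17}|\xi|^2-2\pi\xi\cdot y}\,d\xi
=170\sqrt\delta\,e^{\frac{17\pi}4|y|^2}.
\]
Multiply by $e^{-\frac{17\pi}8|y|^2}$ to conclude.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since $|g|^2\le|\Lambda|$, condition \eqref{eq:eps} gives $\eps<10^{-10}$, and then \eqref{eq:s} gives $s\le1$. Conditions \eqref{eq:eps} and \eqref{eq:epsprime} also give
\begin{equation}\label{eq:quarter}
0<\eps'\le\frac14\min\left\{\frac{|g|^2}{|\Lambda|^2},\frac{\gamma}{192r^2}\right\}.
\end{equation}
Let $a$ be the coefficient sequence of $f$ from Lemma \ref{lem:frame}, so that $\|a\otimes\bar a\|_{\max}\le\frac12$.

\medskip
\noindent\emph{a) Step 1 is feasible and $\|A_*\|_{\max}\le\frac12$.}
Let $A\succeq0$ be the restriction of $a\otimes\bar a$ to $\Gamma\times\Gamma$, and let $\omega\in\Omega$. If $(\lambda,\mu)\notin\Gamma\times\Gamma$, then $|\omega-\lambda|^2+|\omega-\mu|^2\ge R^2$. Use Lemma \ref{lem:ansatz}(ii), then \eqref{eq:modulus} with $\frac\pi2=\frac{2\pi}5+\frac\pi{10}$, and then Lemma \ref{lem:gauss}:
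\[
|F_A(\omega)-\spect f(\omega)|
\le\frac12e^{-\frac{2\pi}5R^2}\Big(\sum_{\lambda\in\fa\Z^2}e^{-\frac\pi{10}|\omega-\lambda|^2}\Big)^2
\le450\,e^{-\frac{2\pi}5R^2}.
\]
By \eqref{eq:R} and $\ln\frac1\eps\ge1$, we have $R^2\ge8+0.81\ln\frac1\eps$. So the last bound is at most $450e^{-10}\eps<\eps/2$, and $A$ is feasible.

For positive semidefinite matrices the objective function of Step 1 equals $\|\cdot\|_{\max}$. A minimizer therefore exists by compactness, and every minimizer satisfies $\|A_*\|_{\max}\le\|A\|_{\max}\le\frac12$.

\medskip
\noindent\emph{b) Step 2 is feasible.}
Put $B=A_*-a\otimes\bar a$ and $\delta=\frac32\eps$. Then $\|B\|_{\max}\le1$, and $|F_B|=|F_{A_*}-\spect f|\le\delta$ on $\Omega$. Condition \eqref{eq:s} says exactly that $\delta\ge e^{-0.09/s^2}$.

Let $\lambda,\lambda'\in\Lambda$ with $|\lambda-\lambda'|\le r$. Their midpoint $m$ lies in $[-T,T]\times[-S,S]$, and $R\ge\frac1{2s}$. So $\Omega$ contains all points of $s\Z^2$ within distance $\frac1{2s}$ of $m$. By Lemma \ref{lem:ansatz}(i), Proposition \ref{prop:extrapolation} applies to $G=F_B/81$. With $y=-\frac12\J(\lambda'-\lambda)$, so that $|y|\le r/2$, Lemma \ref{lem:ansatz}(ii) gives
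\begin{align*}
|V_{\lambda',\lambda}-g_{\lambda'}\overline{g_\lambda}|
=|\E[F_B](\lambda,\lambda'-\lambda)|
&=e^{-2\pi|y|^2}|F_B(m+iy)|\\
&\le81\cdot170\sqrt{\tfrac32\eps}\;e^{\frac{17\pi}{32}r^2}\le\eps',
\end{align*}
because $81\cdot170\sqrt{3/2}<1.7\cdot10^4$. Hence $gg^*$ is feasible in Step 2. Moreover, every feasible $Y$ is within $2\eps'$ of $gg^*$ on the diagonal and on the edges.

\medskip
\noindent\emph{c) The top eigenvector is accurate.}
With $n=\lfloor\sqrt2r\rfloor$, each vertex has at most $(2n+1)^2-1\le8n^2\le16r^2$ neighbours. Apply Lemma \ref{lem:completion} with $D=16r^2$ and tolerance $2\eps'$, so that $\beta=64r^2\eps'|g|^2/\gamma$. By \eqref{eq:quarter}, $2|\Lambda|\eps'/|g|\le\sqrt{\eps'}$. Therefore
\[
\min_{\theta\in\R}\left|\sqrt{\tr Y}\,v-e^{i\theta}g\right|\le\left(1+16r\sqrt{\frac{|g|^2}\gamma}\right)\sqrt{\eps'} .
\]
Since $\sqrt{3.1\cdot10^4}<177$ and $\frac{17\pi}{64}<0.84$, this proves \eqref{eq:main}.

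Finally, \eqref{eq:quarter} gives $\beta\le|g|^2/12$ and $\tr Y\ge|g|^2-2|\Lambda|\eps'\ge|g|^2/2$. The largest eigenvalue of $Y$ is thus at least $\tr Y-\beta>\frac12\tr Y$, so it is simple. \qed

\end{document}
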